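\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\SU}{{\rm SU}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Zm}{Z_{\max}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Sharp Area Bounds for Dirac Operators on Surfaces of Any Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
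We show that B\"ar's estimate $\lambda_*(D^2)\geq 4\pi/\area$ holds on every
oriented surface, open or closed and of arbitrary genus, once the Dirac operator
is twisted by a flat $\SU(2)$-bundle chosen from the conformal and spin
structures. In each genus we find an open set of conformal spin structures for
which no twist is needed, and for tori we determine all such structures.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is a lower bound for the Dirac spectrum of a surface
in terms of its area. B\"ar proved in \cite[Thm.~5.1]{B09} that the bottom of
the spectrum of the squared classical Dirac operator satisfies
\begin{equation}\label{eq:baer}
\lambda_*(D^2)\;\geq\;\frac{4\pi}{\area(M)}
\end{equation}
on every surface $M$ of genus $0$ and finite area, complete or not, whose spin
structure is induced by an embedding into $S^2$. The case $M=S^2$ goes back to
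\cite{B92} and has recently been extended to higher eigenvalues by Martynyuk
\cite{Mar}. In positive genus the curvature argument behind \eqref{eq:baer}
gives no information. The bounds available there involve an unspecified
conformal constant \cite{Lott} or further metric data \cite{AB}, or they concern
long tori \cite{KMP}. We remove the restriction on the genus and keep the sharp
constant $4\pi$. Our tool is Quillen's determinant, which is recalled in
Section~\ref{sec:twisted}.

In Section~\ref{sec:det} we bound the lowest eigenvalue by a quotient of
determinants. An eigenspinor produces a zero of the determinant in the space of
connections, at a distance given by its eigenvalue and the area. The Schwarz
lemma keeps such zeros away from the points where the determinant is large.

Section~\ref{sec:genus} contains the main theorem. Every Riemann surface $M$
with a spin structure carries a flat $\SU(2)$-bundle $F$ such that
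$$
\lambda_*(D_F^2)\;\geq\;\frac{4\pi}{\area(M)}
$$
for all conformal metrics of finite area. The metrics may be incomplete, and
both the genus and the number of ends may be infinite. The constant is optimal
in every conformal class. Under B\"ar's hypotheses $F$ is trivial and we recover
\eqref{eq:baer}. In general the twist cannot be avoided.

The next two sections deal with the classical, untwisted operator. In
Section~\ref{sec:tori} we prove that \eqref{eq:baer} holds throughout the
conformal class of a torus if and only if the half-period of the spin structure
minimizes the Green function. In Section~\ref{sec:refl} we prove \eqref{eq:baer}
on a nonempty open subset of Teichm\"uller space in every genus. Hence in
dimension $2$ equality in the spinorial Aubin inequality does not characterize
the sphere. This gives a negative answer to a question stated in \cite{SX}.

\section{Twisted Dirac operators}
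\label{sec:twisted}

Riemann surfaces are connected and have no boundary. A spin structure on a
Riemann surface $M$ is a holomorphic square root $S$ of the canonical bundle.
Given a conformal metric and an $\SU(2)$-bundle $F$ with connection, we write
$D_F$ for the Dirac operator on $\Sigma M\otimes F$. It is a generalized Dirac
operator as considered in \cite{B09}, and its fundamental tone is
$$
\lambda_*(D_F^2)=\inf\left\{\frac{\|D_F\phi\|^2}{\|\phi\|^2}\;:\;
0\neq\phi\in C_c^\infty(M,\Sigma M\otimes F)\right\}.
$$
If $F$ is flat, then $D_F$ is locally the sum of two copies of the classical
operator $D$. If the holonomy is trivial, this is true globally and
$\lambda_*(D_F^2)=\lambda_*(D^2)$.

The letter $X$ always denotes a {\em closed} Riemann surface with a spin
structure $S$. All $\SU(2)$-bundles over $X$ are topologically trivial, so their
connections can be written as $d+A-A^*$ with
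$$
A\in\A:=\Omega^{0,1}(X,\mathfrak{sl}_2(\CC)).
$$
We identify the connection with $A$, and denote its curvature by $R_A$ and its
Dirac operator by $D_A$. Up to a constant factor, one chiral half of $D_A$ is
the operator $\db_A=\db+A$ on $E:=S\otimes\CC^2$. It has index $0$, so
$\lambda_*(D_A^2)$ is the lowest eigenvalue of $D_A^2$ on sections of $E$. In a
local coordinate $z=x+iy$ write
$$
g=\rho^2|dz|^2,\qquad A=\alpha\,d\bar z,\qquad \psi=f\sqrt{dz},\qquad
f':=f_{\bar z}+\alpha f .
$$
Then
\begin{equation}\label{eq:norms}
\|\psi\|^2=\int\rho\,|f|^2\,dx\,dy,\qquad
\|D_A\psi\|^2=4\int\rho^{-1}|f'|^2\,dx\,dy .
\end{equation}
On $\A$ we use the conformally invariant quadratic form
$$
q(A):=\frac1\pi\int\tr(\alpha^*\alpha)\,dx\,dy .
$$

Fix an auxiliary conformal metric $g_0$ on $X$; any choice will do. Let $Z(A)$
be the zeta-regularized determinant of $\db_A^*\db_A$ with respect to $g_0$,
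with $Z(A)=0$ if $\db_A$ has a kernel. The function $Z$ is gauge invariant and
continuous in the $C^\infty$-topology. Where $\db_A$ is invertible, $Z$ is
positive and depends smoothly on the connection and the metric. We use two
classical facts about it.

The first is {\em Quillen's theorem} \cite{Q}. For all $A,B\in\A$ there is an
entire function $h$ such that
\begin{equation}\label{eq:quillen}
Z(A+\zeta B)=e^{-q(B)|\zeta|^2}\,|h(\zeta)|^2,\qquad \zeta\in\CC .
\end{equation}

The second is the {\em anomaly formula}, see \cite{Don,BGS}. Let $Z(A)>0$, let
$\xi$ be a smooth function with values in the trace-free Hermitian matrices, and
define $A_t$ by $\db_{A_t}=e^{t\xi}\,\db_A\,e^{-t\xi}$. Then
\begin{equation}\label{eq:anomaly}
\frac{d}{dt}\log Z(A_t)=-\frac{i}{\pi}\int_X\tr(\xi R_{A_t}),\qquad
\frac{d^2}{dt^2}\log Z(A_t)=-4\,q(\db_{A_t}\xi)\leq0 .
\end{equation}

\section{A determinant inequality}
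\label{sec:det}

We first locate the maximum of $Z$. The argument is the usual convexity argument
for Donaldson's functional \cite{Don}.

\begin{lemma}\label{lem:max}
The function $Z$ has a positive maximum $\Zm$ on $\A$, and this maximum is
attained at a flat connection.
\end{lemma}

\begin{proof}
Flat connections form a compact set modulo gauge, so $Z$ has a maximum $m$ among
them. For a generic flat unitary line bundle $L$ neither $S\otimes L$ nor
$S\otimes L^{-1}$ has a holomorphic section. Hence $m>0$. It remains to show
that $Z(A)\leq m$ whenever $Z(A)>0$.

By Riemann--Roch, a line subbundle of positive degree in $V=(\CC^2,\db+A)$ would
give a holomorphic section of $S\otimes V$. So $V$ is semistable. If $V$ is
stable, it has a flat Hermitian metric by the theorem of Narasimhan and Seshadri
\cite{NS}. The determinant of this metric is constant, so we may take the metric
to be $e^{2\xi}$ with $\xi$ trace-free. Then $A_1$ is flat, and
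\eqref{eq:anomaly} gives $Z(A)\leq Z(A_1)\leq m$.

If $V$ is not stable, it contains a holomorphic line subbundle $L$ of degree
$0$, and $\db+A$ is upper triangular with respect to $L\oplus L^\perp$. Choose a
real function $v$ such that $e^v\db_Le^{-v}$ defines a flat unitary connection
on $L$, and take $\xi=(v-s)\operatorname{diag}(1,-1)$ with a large constant $s$.
Then $A_1=A'+e^{-2s}B$, where $A'$ is flat and $A'$, $B$ are independent of $s$.
Thus $R_{A_1}=O(e^{-2s})$, and concavity in \eqref{eq:anomaly} yields
$$
\log Z(A)\leq\log Z(A'+e^{-2s}B)+O(se^{-2s}).
$$
Letting $s\to\infty$ we obtain $Z(A)\leq Z(A')\leq m$.
\end{proof}

The function $c\mapsto ce^{1-c}$ is an increasing bijection of $[0,1]$. We can
therefore define $c(A)\in[0,1]$ by
$$
c(A)\,e^{1-c(A)}=\frac{Z(A)}{\Zm}.
$$
In particular, $c(A)=1$ if $A$ maximizes $Z$.

\begin{thm}\label{thm:det}
Let $X$ be a closed Riemann surface with a spin structure and let $A\in\A$. Let
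$U\subset X$ be a domain, possibly all of $X$, equipped with any conformal
metric of finite area. Then on $U$
$$
\lambda_*(D_A^2)\;\geq\;\frac{4\pi\,c(A)}{\area(U)} .
$$
\end{thm}

The following lemma connects eigenvalues with determinants. The idea of reading
$\lambda^2\area$ as the squared $L^2$-norm of a perturbation of $\db$ comes from
quaternionic holomorphic geometry \cite{FLPP}; see also \cite{KMP}.

\begin{lemma}\label{lem:zero}
Let $A\in\A$, let $g$ be a conformal metric on $X$, and put
$\mu:=\lambda_*(D_A^2)\area(X)/4\pi$. Then there are $B_\eps\in\A$ with
$Z(A+B_\eps)=0$ and $q(B_\eps)\to\mu$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The formula
$$
T\psi:=2\rho^{-1}J\,\overline{f'}\,\sqrt{dz}
$$
does not depend on the coordinate and defines an antilinear operator on sections
of $E$. For $\phi=k\sqrt{dz}$ we have
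$$
(\phi,T\psi)=2\int k^{t}J\,(f_{\bar z}+\alpha f)\,dx\,dy .
$$
The matrix $J$ is skew, and $J\alpha$ is symmetric because $\tr\alpha=0$. By
Stokes' theorem the expression is therefore symmetric in $\phi$ and $\psi$.
Hence $(\phi,T^2\psi)=(T\psi,T\phi)=(D_A\phi,D_A\psi)$, that is, $T^2=D_A^2$.
So $T$ preserves the lowest eigenspace of $D_A^2$ and is symmetric there for
$\Re(\cdot,\cdot)$. We find $\psi\neq0$ and $\lambda\in\RR$ with
$T\psi=\lambda\psi$ and $\lambda^2=\lambda_*(D_A^2)$. Explicitly,
\begin{equation}\label{eq:majorana}
f'=-\tfrac12\lambda\rho\,J\bar f .
\end{equation}
Note that $J\bar f$ is orthogonal to $f$ and has the same length.

Let $\phi=k\sqrt{dz}$ be any section without zeros and write $k'=ak+bJ\bar k$.
Define $B_\phi=\beta\,d\bar z$ by
$$
\beta k=-k',\qquad \beta(J\bar k)=a\,J\bar k .
$$
This is the unique element of $\A$ which preserves $\phi^\perp$ and satisfies
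$(\db_A+B_\phi)\phi=0$. Thus
\begin{equation}\label{eq:Bphi}
Z(A+B_\phi)=0,\qquad q(B_\phi)=\frac1\pi\int(2|a|^2+|b|^2)\,dx\,dy .
\end{equation}
If $\psi$ has no zeros we take $\phi=\psi$. By \eqref{eq:majorana} we have $a=0$
and $|b|=|\lambda|\rho/2$, hence $q(B_\psi)=\mu$.

In general $\psi$ vanishes only to finite order, by Aronszajn's unique
continuation theorem. Since $|\db_A\psi|\leq C|\psi|$, its leading Taylor
polynomial at a zero, taken in a $\db_A$-holomorphic frame, is holomorphic. So
there is such a frame $e_1,e_2$ with $\psi=z^n(e_1+O(|z|))$. In particular, the
zeros are isolated. In a small disc about each of them replace $\psi$ by
$\psi_\eps=\psi+\eps\chi e_2$, where $0<\eps\leq1$ and $\chi$ is a cut-off
function equal to $1$ near the center. The section $\psi_\eps$ has no zeros. Its
$e_1$-component is that of $\psi$, so $|\psi|\leq C|\psi_\eps|$. Moreover,
$|\db_A\psi_\eps|\leq C|\psi|$, because $\psi\neq0$ on the support of $d\chi$.
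The integrand in \eqref{eq:Bphi} for $\phi=\psi_\eps$ is therefore bounded
independently of $\eps$. It tends to $\lambda^2\rho^2/4$ away from the zeros of
$\psi$, and dominated convergence gives $q(B_{\psi_\eps})\to\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We may assume $Z(A)>0$. We claim that
\begin{equation}\label{eq:distance}
Z(A+B)=0\quad\Longrightarrow\quad q(B)\geq c(A).
\end{equation}
Put $q=q(B)>0$. There is nothing to prove if $q\geq1$, so let $q<1$. By
\eqref{eq:quillen},
$$
Z(A+B-\zeta B)=e^{-q|\zeta|^2}|h(\zeta)|^2
$$
with $h$ entire and $h(0)=0$. On the circle $|\zeta|^2=1/q$ we have
$|h(\zeta)/\zeta|^2\leq q\,e\,\Zm$. This circle encloses $\zeta=1$, so the
maximum principle gives
$$
Z(A)=e^{-q}|h(1)|^2\leq q\,e^{1-q}\,\Zm .
$$
This proves \eqref{eq:distance}. Together with Lemma~\ref{lem:zero} it proves
the theorem for $U=X$.

Now let $U$ be arbitrary, let $\phi$ have compact support in $U$, and let
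$\delta>0$. There is a conformal metric on $X$ which agrees with the given one
near the support of $\phi$ and has area at most $\area(U)+\delta$. The closed
case yields $(\area(U)+\delta)\|D_A\phi\|^2\geq4\pi c(A)\|\phi\|^2$, and we let
$\delta\to0$.
\end{proof}

The last step is B\"ar's reduction to the closed case \cite{B09}.

\begin{remark}
For $A=0$ we get a bound for the classical Dirac operator on every closed spin
surface,
$$
\lambda_*(D^2)\area(X)\;\geq\;4\pi\,c(0)\;\geq\;\frac{4\pi}{e}\,\frac{Z(0)}{\Zm}.
$$
It is positive exactly when there are no harmonic spinors, and so it quantifies
Lott's theorem \cite{Lott} in dimension $2$. On $S^2$ every flat connection is
trivial, hence $c(0)=1$. This is a new proof of the inequality in \cite{B92}.
\end{remark}

\section{Surfaces of arbitrary genus}
\label{sec:genus}

\begin{thm}\label{thm:main}
Let $M$ be a Riemann surface, open or closed, with a spin structure. Then there
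is a flat $\SU(2)$-bundle $F$ over $M$ such that
$$
\lambda_*(D_F^2)\;\geq\;\frac{4\pi}{\area(M,g)}
$$
for every conformal metric $g$ of finite area.

If the spin structure is induced by a smooth embedding of $M$ into a closed spin
surface $Y$, then $F$ can be chosen to extend to a flat bundle over $Y$.

The constant $4\pi$ cannot be increased for any $M$ and any flat $F$.
\end{thm}

The embedding into $Y$ need not be conformal. For $Y=S^2$ the bundle $F$ is
trivial, and the statement becomes Theorem~5.1 of \cite{B09}.

\begin{proof}
For closed $M$ let $F$ be a flat maximizer of $Z$ and apply
Theorem~\ref{thm:det}.

Let $M$ be open. Exhaust it by compact connected subsurfaces $M_j$ with smooth
boundary, each contained in the interior of the next. The spin structure of
$M_j$ extends to a closed surface $X_j\supset M_j$. Indeed, we take $X_j=Y$ if
$Y$ is given. Otherwise we take the double of $M_j$, which bounds the spin
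manifold $M_j\times[0,1]$. Extend the conformal structure of $M_j$ to $X_j$, and
let $F_j$ be a flat maximizer of $Z$ on $X_j$.

Each $\pi_1(M_i)$ is finitely generated and $\SU(2)$ is compact. After passing
to a diagonal subsequence, the holonomy representations of the $F_j$ converge on
every $\pi_1(M_i)$. The limits define a representation of
$\pi_1(M)=\varinjlim\pi_1(M_i)$, and hence a flat bundle $F$. If $Y$ is given,
we choose the subsequence to converge on $\pi_1(Y)$, and then $F$ extends to
$Y$.

Let $g$ be a conformal metric of finite area, and let $\phi$ be a section of
$\Sigma M\otimes F$ supported in the interior of $M_i$. For a finite good cover
of $M_i$ the constant transition matrices of $F_j$ can be chosen to converge to
those of $F$. Thus $F_j$ can be identified unitarily with $F$ over $M_i$ in such
a way that the connections converge uniformly. Theorem~\ref{thm:det}, applied to
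the interior of $M_j$, gives
$$
\area(M,g)\,\|D_{F_j}\phi\|^2\geq4\pi\|\phi\|^2
$$
for large $j$. The estimate follows as $j\to\infty$.

For the last assertion recall that $\lambda_*(D^2)=1$ on the unit sphere. Points
have zero capacity. So for $\delta>0$ there is a spinor with Rayleigh quotient
at most $1+\delta$ whose support lies in a proper spherical cap. Identify this
cap conformally with a coordinate disc in $M$, over which $F$ is trivial. Extend
the round metric from a neighborhood of the support to a conformal metric on $M$
of area at most $4\pi$. For this metric
$\lambda_*(D_F^2)\area(M)\leq4\pi(1+\delta)$.
\end{proof}

\begin{remark}
The bundle $F$ cannot be replaced by a good choice of spin structure. On the
flat hexagonal torus, $\lambda_*(D^2)\area$ equals $0$ for one spin structure
and $2\pi^2/\sqrt3<4\pi$ for the other three. On a torus $F$ splits, so a flat
line bundle suffices there. We do not know whether line bundles suffice in
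higher genus.
\end{remark}

\section{Tori}
\label{sec:tori}

Let $X=\CC/(\ZZ+\tau\ZZ)$ and $b=\Im\tau>0$. With Jacobi's odd theta function
$\theta_1$ put
$$
\ell(z):=\log|\theta_1(z)|^2-\frac{2\pi}{b}(\Im z)^2 .
$$
This is an even function on $X$, and $-\ell/4\pi$ is the Green function up to an
additive constant. The spin structures are the bundles
$S_\omega=\OO([\omega]-[0])$ with $2\omega=0$ in $X$. For $\omega=0$ there are
harmonic spinors, so only the three half-periods $\omega\neq0$ are of interest.
They are critical points of $\ell$. It is known that a half-period is either a
global maximum point of $\ell$ or a nondegenerate saddle point; see
\cite{LW1,LW2,BE} and the summary in \cite{FL}.

\begin{thm}\label{thm:tori}
Let $X$ be a torus with the spin structure $S_\omega$, where $\omega\neq0$, and
let $D$ be the classical Dirac operator. Then
$$
\lambda_*(D^2)\;\geq\;\frac{4\pi}{\area(X,g)}
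$$
holds for all conformal metrics $g$ if and only if $\ell(\omega)=\max\ell$.

In every case it holds with $4\pi$ replaced by $4\pi c$, where $c\in(0,1]$ is
given by $ce^{1-c}=e^{2(\ell(\omega)-\max\ell)}$.
\end{thm}

\begin{proof}
Every flat $\SU(2)$-bundle has the form $L\oplus L^{-1}$ with $L=\OO([z]-[0])$.
Take $g_0$ flat. By the formula of Ray and Singer \cite{RS}, the value of $Z$ at
this bundle is a constant times
$e^{\ell(\omega+z)+\ell(\omega-z)}=e^{2\ell(\omega+z)}$. Lemma~\ref{lem:max}
gives $Z(0)/\Zm=e^{2(\ell(\omega)-\max\ell)}$, and the lower bounds follow from
Theorem~\ref{thm:det}.

Suppose now that $\omega$ is not a maximum point. Then it is a nondegenerate
saddle. Since $\ell_{z\bar z}=-\pi/b$, this means $|\ell_{zz}(\omega)|>\pi/b$.
Let $h=\sqrt{\wp-\wp(\omega)}$, so that $h\sqrt{dz}$ is a meromorphic section of
$S_\omega$. For $\eps>0$ put
$$
u=\eps h,\qquad f=\frac{u}{1+|u|^2},\qquad \rho=\frac{|u|^2}{1+|u|^2}.
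$$
Then $\psi=f\sqrt{dz}$ is a smooth spinor. We insert $\psi$ and $\rho$ into
\eqref{eq:norms}. The zero of $\rho$ at $\omega$ does no harm, since the
integrals for the metrics $(\rho+\delta)^2|dz|^2$ converge to those for $\rho$
as $\delta\searrow0$. As $u^2$ has degree $2$,
$$
\|D\psi\|^2=4\int_X\frac{|u|^2|u_z|^2}{(1+|u|^2)^3}
=4\int_\CC\frac{|w|^2}{(1+|w|^2)^3}=2\pi .
$$
With $\Phi_m(t)=t^2(1+t)^{-m}$ and $I_m=\int_X\Phi_m(\eps^2|h|^2)$, the area is
$I_2$ and $\|\psi\|^2=I_3$.

Near $0$ we have $|h|^2=|z|^{-2}\big(1-\Re(\wp(\omega)z^2)+O(|z|^4)\big)$.
Moreover, $|t^j\Phi_m^{(j)}(t)|\leq Ct^2$ for $j=1,2$. Hence the mean of
$\Phi_m(\eps^2|h|^2)$ over the circle $|z|=r$ is
$\Phi_m(\eps^2r^{-2})+O(\eps^4)$, uniformly for small $r$. Since
$\int_\CC\Phi_m(\eps^2|z|^{-2})=\pi\eps^2/(m-1)$, we obtain
$$
I_m=\frac{\pi\eps^2}{m-1}+\kappa\,\eps^4+o(\eps^4),\qquad
\kappa:=\lim_{r\to0}\left(\int_{X_r}|h|^4-\frac{\pi}{r^2}\right),
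$$
where $X_r$ is the complement of the disc $|z|<r$ in $X$.

To compute $\kappa$ note that $h^2=\ell_{zz}(\omega)-\ell_{zz}$ and
$\ell_z=z^{-1}-\pi\bar z/b+{\rm const}\cdot z+O(|z|^3)$. Stokes' theorem gives
$$
\int_{X_r}\ell_{zz}=O(r^2),\qquad
\int_{X_r}\Big(|\ell_{zz}|^2-\frac{\pi^2}{b^2}\Big)
=\pi\Big(\frac1r-\frac{\pi r}{b}\Big)^2+O(r^2).
$$
Therefore $\kappa=b\,(|\ell_{zz}(\omega)|^2-\pi^2/b^2)>0$. The product of the
Rayleigh quotient and the area is
$$
\frac{2\pi I_2}{I_3}=4\pi-4\kappa\,\eps^2+o(\eps^2),
$$
which is less than $4\pi$ for small $\eps$.
\end{proof}

The relation between the regularized integral $\kappa$ and the Hessian of the
Green function also occurs in the study of mean field equations, compare
\cite{LW2}.

\begin{example}
On a rectangular torus $\ell$ is maximal at $(1+\tau)/2$, see \cite{LW1}. So
\eqref{eq:baer} holds for the spin structure which is antiperiodic along both
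sides. For $\tau=\frac12+ib$ and $\omega=\frac12$ it holds for all conformal
metrics exactly when $0.3547\ldots\leq b\leq0.7047\ldots$, see \cite{BE}.
\end{example}

\begin{remark}
Martynyuk \cite{Mar} showed that the positive eigenvalues of $D$ on $S^2$
satisfy $\lambda_{2k}^2\area\geq4\pi k$. This does not carry over to the tori
above. For the flat square torus with the doubly antiperiodic spin structure one
has $\lambda_4^2\area=2\pi^2<8\pi$.
\end{remark}

\section{Reflections}
\label{sec:refl}

In higher genus we find the maximizer of $Z$ by symmetry. Let $\sigma$ be an
anticonformal involution of $X$ whose fixed point set $C$ divides $X$ into two
compact halves $X_+$ and $X_-$. We call $\sigma$ a {\em positive reflection} if
$S$ has a meromorphic section $\sqrt\eta$ whose square $\eta$ satisfies
$\sigma^*\eta=\bar\eta$ and is positive along $C=\partial X_+$ away from its
zeros and poles. The {\em folding map} $p:X\to X_+\subset X$ is the identity on
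$X_+$ and equals $\sigma$ on $X_-$. We choose $g_0$ invariant under $\sigma$.

\begin{lemma}\label{lem:fold}
Let $\sigma$ be a positive reflection and let $F$ be a flat bundle which
maximizes $Z$. Then $F$ and $p^*F$ are isomorphic as flat bundles.
\end{lemma}

The proof is by reflection positivity. This method was applied to lattice
fermions in a gauge field by Brydges, Fr\"ohlich and Seiler \cite{BFS} and by
Lieb \cite{Lieb}. It requires the following locality property of $Z$, which we
verify in the appendix.

\begin{lemma}\label{lem:local}
Let $A,B_+,B_-\in\A$, where $B_+$ and $B_-$ have disjoint supports. Suppose that
$\db_A$ and $\db_{A+B_\pm}$ are invertible, and put $G_\pm=\db_{A+B_\pm}^{-1}$.
Then $B_+G_-B_-$ is smoothing, and
$$
Z(A)\,Z(A+B_++B_-)=Z(A+B_+)\,Z(A+B_-)\,\big|\det(1-G_+B_+G_-B_-)\big|^2,
$$
where $\det$ is the Fredholm determinant.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
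For a section $\phi=k\sqrt\eta$ of $E$ put
$\tilde\phi=\overline{k\circ\sigma}\,\sqrt\eta$. This is an antiunitary
involution on smooth sections. By the positivity of $\eta$,
$$
\langle\psi,\phi\rangle_C:=\int_C\tilde\phi^{\,t}\psi
$$
is the $L^2$-product on $C$. Pulling back connections by $\sigma$ corresponds to
the involution $A^\sigma=-\sigma^*(A^*)$ of $\A$. The map
$\phi\mapsto\tilde\phi$ transforms $\db_{A^\sigma}$ into $\db_{-A^t}$, and
$-A^t=JAJ^{-1}$. Hence $Z(A^\sigma)=Z(A)$. Furthermore, for every $A\in\A$,
\begin{equation}\label{eq:orth}
\db_A\psi=0\text{ on }X_+,\quad \db_{A^\sigma}\phi=0\text{ on }X_-
\quad\Longrightarrow\quad\langle\psi,\phi\rangle_C=0,
\end{equation}
because $\tilde\phi^{\,t}\psi$ is then a holomorphic $1$-form on $X_+$.

Now let $A$ represent $F$, in a gauge which near $C$ is parallel along the
normal geodesics. As $F$ is flat, $A=A^\sigma$ near $C$. Let $A_0$ be equal to
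$A$ on $X_+$ and to $A^\sigma$ on $X_-$. This smooth flat connection represents
$p^*F$ and satisfies $A_0^\sigma=A_0$. By \eqref{eq:orth} an element of
$\ker\db_{A_0}$ vanishes on $C$, hence everywhere. So $\db_{A_0}$ is invertible.
The forms $B_-=A-A_0$ and $B_+=A^\sigma-A_0$ are supported in the interiors of
$X_-$ and $X_+$ respectively, and $Z(A_0+B_\pm)=\Zm$. Lemma~\ref{lem:local} with
base point $A_0$ therefore shows that
\begin{equation}\label{eq:detle1}
|\det(1-G_+B_+G_-B_-)|\leq1 .
\end{equation}

Let $H_\pm\subset L^2(C,E)$ be the closure of the space of boundary values of
smooth solutions of $\db_{A_0}h=0$ on $X_\pm$. The Cauchy formula given by the
kernel of $\db_{A_0}^{-1}$ extends each $h\in H_\pm$ to the interior of $X_\pm$.
The section $G_\pm B_\pm h$ is smooth on $X$ and $\db_{A_0}$-holomorphic on
$X_\mp$. We obtain operators with smooth kernels
$$
K_\pm:H_\pm\to H_\mp,\qquad K_\pm h=(G_\pm B_\pm h)|_C .
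$$
The section $h-G_\pm B_\pm h$ is annihilated by $\db_{A_0+B_\pm}$ on $X_\pm$.
Applying \eqref{eq:orth} to $A_0$ and to $A_0+B_+$, we find
$$
H_+\perp H_-,\qquad\langle h_+-K_+h_+,\,h_--K_-h_-\rangle_C=0
\quad\text{for }h_\pm\in H_\pm .
$$
Thus $K_+=-K_-^*$. The operator $G_+B_+G_-B_-$ factors through $H_+$ by way of
$\psi\mapsto(G_-B_-\psi)|_C$. Interchanging the two factors gives
$$
\det(1-G_+B_+G_-B_-)=\det(1-K_-K_+)=\det(1+K_-K_-^*).
$$
By \eqref{eq:detle1} we conclude that $K_-=0$.

Holomorphic bundles over open Riemann surfaces are trivial, so $E$ has a
$\db_{A_0}$-holomorphic frame $h_1,h_2$ over $X_-$. Define a matrix function $u$
on $X_-$ by $uh_j=h_j-G_-B_-h_j$. It is a holomorphic section of the flat
unitary bundle ${\rm Hom}(p^*F,F)$, and $u=1$ on $C$ because $K_-=0$. The
holomorphic function $\det u$ is then identically $1$, whence $|u|^2\geq2$. On
the other hand, $\partial_z\partial_{\bar z}|u|^2=|\nabla_zu|^2\geq0$ and
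$|u|^2=2$ on $C$. So $|u|^2$ is constant, and $u$ is parallel and unitary.
Extended by $1$ over $X_+$, it is the required isomorphism.
\end{proof}

Let $\gamma\geq1$ and choose real numbers
$a_0<b_0<a_1<\dots<a_\gamma<b_\gamma$. Consider the hyperelliptic surface of
genus $\gamma$
\begin{equation}\label{eq:hyp}
X:\quad w^2=r(x):=\prod_{j=0}^{\gamma}\frac{x-b_j}{x-a_j}.
\end{equation}
The form $\eta=w\,dx$ has double zeros over the $b_j$, double poles at the two
points over $\infty$, and no other zeros or poles. Half of its divisor defines a
spin structure $S$.

\begin{thm}\label{thm:classical}
The surface \eqref{eq:hyp} has a neighborhood in Teichm\"uller space with the
following property. Let $X'$ belong to this neighborhood and carry the spin
structure $S$. Let $U\subset X'$ be a domain, possibly all of $X'$, with any
conformal metric of finite area. Then the classical Dirac operator of $U$
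satisfies
$$
\lambda_*(D^2)\;\geq\;\frac{4\pi}{\area(U)} .
$$
\end{thm}

\begin{proof}
By Lemma~\ref{lem:max} and Theorem~\ref{thm:det} it suffices to show that every
flat maximizer of $Z$ on $X'$ is trivial.

We begin with $X$ itself. For $\Im x>0$ the argument of $r(x)$ is the total
angle under which the intervals $[a_j,b_j]$ are seen from $x$, and this lies in
$(0,\pi)$. So $r$ preserves the upper and the lower half-plane, and its
derivative $r_x$ is positive on the real axis away from the poles. The commuting
involutions
$$
\sigma_1(x,w)=(\bar x,\bar w),\qquad\sigma_2(x,w)=(\bar x,-\bar w)
$$
therefore divide $X$, and we take $\{\Im w\geq0\}$ and $\{\Re w\geq0\}$ as their
halves $X_+$. The oriented boundaries are parametrized by $w=t$ and $w=-it$ with
$t$ increasing. From $\eta=2w^2\,dw/r_x$ we see that $\sigma_1$ is a positive
reflection with respect to $\eta$, and $\sigma_2$ with respect to $-i\eta$.

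Choose $g_0$ invariant under both involutions and let $p_1,p_2$ be the folding
maps. By Lemma~\ref{lem:fold} a flat maximizer satisfies
$F\cong(p_1\circ p_2)^*F$. The image of $p_1\circ p_2$ is
$\{\Re w\geq0,\ \Im w\geq0\}$. The function $x$ maps this set homeomorphically
onto the closed upper hemisphere, so it is simply connected. Hence $F$ is
trivial.

Next we show that this maximum is nondegenerate among the bundles
$L\oplus L^{-1}$. By the bosonization formula \cite{ABMNV}, the value of $Z$ at
$L\oplus L^{-1}$ is a constant times $\|\theta\|^4(S\otimes L)$. Here
$\|\theta\|$ is the invariant norm of Riemann's theta function, regarded as a
function on ${\rm Pic}^{\gamma-1}(X)$. The half $\{\Im w>0\}$ is a sphere with
$\gamma+1$ slits. As the double of a planar domain, $X$ has a period matrix
$i\Pi$ with $\Pi$ real and positive definite \cite[Ch.~VI]{Fay}. For
$u,v\in\RR^\gamma$,
$$
\|\theta\|(u+i\Pi v)=\Big|\sum_{n\in\ZZ^\gamma}
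e^{-\pi(n+v)^t\Pi(n+v)+2\pi i\,n^tu}\Big|\;\leq\;\|\theta\|(i\Pi v).
$$
This function is even in $u$ and in $v$ separately. Its restriction to $v=0$ is
a cosine series with positive coefficients, and by Poisson summation so is its
restriction to $u=0$. Thus it has a global maximum at $0$ with negative definite
Hessian. Since only the trivial bundle maximizes $Z$, the point $0$ corresponds
to $S$.

Finally we vary the conformal structure. Write $Z=Z_g(a)$ as a function of the
auxiliary metric $g$ and the connection form
$a\in\Omega^1(X,\mathfrak{su}_2)$. It is invariant under conjugation of $a$ by
constants, so $a=0$ is a critical point for every $g$ near $g_0$. Let $H$ be the
Hessian of $\log Z_{g_0}$ at $0$. Let $\beta=\sum_k\beta_k\mathbf e_k\neq0$,
where the $\beta_k$ are real harmonic $1$-forms and
$\mathbf e_1,\mathbf e_2,\mathbf e_3\in\mathfrak{su}_2$ are the imaginary
quaternion units. Invariance under conjugation and the previous step give
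\begin{equation}\label{eq:hess}
H(\beta,\beta)=\sum_kH(\beta_k\mathbf e_k,\beta_k\mathbf e_k)<0 .
\end{equation}

Suppose there were metrics $g_n\to g_0$ in $C^\infty$ and nontrivial flat
maximizers $a_n$ of $Z_{g_n}$. Modulo gauge a subsequence converges smoothly.
The limit $a$ satisfies $Z_{g_0}(a)\geq Z_{g_0}(0)$ and is therefore trivial. In
Coulomb gauge with respect to $g_0$ we may thus assume
$$
a_n\to0,\qquad d^*a_n=0,\qquad da_n=-a_n\wedge a_n .
$$
Put $\eps_n=\|a_n\|_{L^2}>0$. By elliptic estimates a subsequence of
$a_n/\eps_n$ converges smoothly to a harmonic form $\beta\neq0$. Taylor's
formula yields
$$
0\leq\eps_n^{-2}\big(\log Z_{g_n}(a_n)-\log Z_{g_n}(0)\big)
\longrightarrow\tfrac12H(\beta,\beta),
$$
contradicting \eqref{eq:hess}.
\end{proof}

The {\em B\"ar--Hijazi--Lott invariant} $\lambda_{\min}^+$ of a closed spin
surface is the infimum of $\lambda_1^+\sqrt{\area}$ over its conformal class,
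where $\lambda_1^+$ is the first positive eigenvalue of $D$. The spinorial Aubin
inequality \cite{AGHM} states that
$\lambda_{\min}^+\leq\lambda_{\min}^+(S^2)=2\sqrt\pi$. Together with
Theorem~\ref{thm:classical} it gives

\begin{cor}
In every genus $\gamma\geq1$ there are a spin structure and a nonempty open set
of conformal classes for which $\lambda_{\min}^+=\lambda_{\min}^+(S^2)$.
\end{cor}

\begin{remark}
Whether the spinorial Aubin inequality is strict except for the round sphere is
stated as an open problem in \cite{SX} and again in \cite{WX}. The corollary
shows that it is not in dimension $2$. It says nothing about higher dimensions.
For spin structures with vanishing $\alpha$-invariant, Ammann and Humbert
\cite{AH1,AH2} had obtained $2\sqrt\pi$ as the supremum of $\lambda_{\min}^+$,
by letting the conformal class degenerate. Karpukhin, M\'etras and Polterovich
\cite{KMP} conjecture equality for certain tori with the {\em trivial} spin
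structure. There $Z(0)=0$, and our method does not apply.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For $\zeta\in\CC$ put $P_\zeta=\db_A+\zeta B_-$ and $Q_\zeta=P_\zeta+B_+$. Both
are invertible at $\zeta=0$, hence by \eqref{eq:quillen} outside a discrete set.
We work on the complement of this set, which is connected. Since $P_\zeta^{-1}$
is pseudodifferential and the supports are disjoint, $B_+P_\zeta^{-1}B_-$ is
smoothing. So is
$$
N_\zeta:=(Q_\zeta^{-1}-P_\zeta^{-1})B_-=-Q_\zeta^{-1}B_+P_\zeta^{-1}B_- .
$$
Consider
$$
W_\zeta:=1-\zeta\,Q_0^{-1}B_+P_\zeta^{-1}B_-=Q_0^{-1}Q_\zeta P_\zeta^{-1}P_0 .
$$
Its derivative is $-Q_0^{-1}B_+P_\zeta^{-1}B_-P_\zeta^{-1}P_0$. By cyclicity of
the trace,
\begin{equation}\label{eq:fred}
\partial_\zeta\log|\det W_\zeta|^2=\Tr(W_\zeta^{-1}\partial_\zeta W_\zeta)
=\Tr N_\zeta .
\end{equation}

We now drop the index $\zeta$. For large $\Re s$,
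$$
\partial_\zeta\Tr(P^*P)^{-s}=-s\,\Tr\big((P^*P)^{-s}P^{-1}B_-\big),
$$
and likewise for $Q$. Therefore
\begin{equation}\label{eq:mellin}
\partial_\zeta\log\frac{Z(A+B_++\zeta B_-)}{Z(A+\zeta B_-)}
=\frac{d}{ds}\Big|_{s=0}\,\frac{s}{\Gamma(s)}\int_0^\infty t^{s-1}\delta(t)\,dt,
\end{equation}
where
\begin{align*}
\delta(t)&=\Tr\big(e^{-tQ^*Q}Q^{-1}B_-\big)-\Tr\big(e^{-tP^*P}P^{-1}B_-\big)\\
&=\Tr\big(e^{-tQ^*Q}N\big)+\Tr\big(B_-(e^{-tQ^*Q}-e^{-tP^*P})P^{-1}\big).
\end{align*}
As $t\to0$ the first term in the last line is $\Tr N+O(t)$, because $N$ is
smoothing. The operators $Q^*Q$ and $P^*P$ coincide near the support of $B_-$.
By locality of the heat kernel, the kernel of $B_-(e^{-tQ^*Q}-e^{-tP^*P})$ is
$O(t^\infty)$ with all its derivatives. So the second term is $O(t^\infty)$.
Since $\delta(t)$ decays exponentially as $t\to\infty$, the right-hand side of
\eqref{eq:mellin} equals $\Tr N$.

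Comparison with \eqref{eq:fred} shows that the positive function
$$
\frac{Z(A+B_++\zeta B_-)}{Z(A+\zeta B_-)\,|\det W_\zeta|^2}
$$
is constant. Its value at $\zeta=0$ is $Z(A+B_+)/Z(A)$. We clear denominators
and let $\zeta\to1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMNV}
L.~Alvarez-Gaum\'e, J.-B.~Bost, G.~Moore, P.~Nelson, C.~Vafa,
\emph{Bosonization on higher genus Riemann surfaces},
Commun.\ Math.\ Phys.~\textbf{112} (1987), 503--552

\bibitem{AB}
B.~Ammann, C.~B\"ar, \emph{Dirac eigenvalue estimates on surfaces},
Math.~Z.~\textbf{240} (2002), 423--449

\bibitem{AGHM}
B.~Ammann, J.-F.~Grosjean, E.~Humbert, B.~Morel,
\emph{A spinorial analogue of Aubin's inequality},
Math.~Z.~\textbf{260} (2008), 127--151

\bibitem{AH1}
B.~Ammann, E.~Humbert,
\emph{The first conformal Dirac eigenvalue on 2-dimensional tori},
J.~Geom.\ Phys.~\textbf{56} (2006), 623--642

\bibitem{AH2}
B.~Ammann, E.~Humbert,
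\emph{The spinorial $\tau$-invariant and 0-dimensional surgery},
J.~Reine Angew.\ Math.~\textbf{624} (2008), 27--50

\bibitem{B92}
C.~B\"ar, \emph{Lower eigenvalue estimates for Dirac operators},
Math.\ Ann.~\textbf{293} (1992), 39--46

\bibitem{B09}
C.~B\"ar, \emph{Spectral bounds for Dirac operators on open manifolds},
\texttt{arXiv:0810.5598}

\bibitem{BE}
W.~Bergweiler, A.~Eremenko,
\emph{Green's function and anti-holomorphic dynamics on a torus},
Proc.\ Amer.\ Math.\ Soc.~\textbf{144} (2016), 2911--2922

\bibitem{BGS}
J.-M.~Bismut, H.~Gillet, C.~Soul\'e,
\emph{Analytic torsion and holomorphic determinant bundles III},
Commun.\ Math.\ Phys.~\textbf{115} (1988), 301--351

\bibitem{BFS}
D.~Brydges, J.~Fr\"ohlich, E.~Seiler,
\emph{On the construction of quantized gauge fields I},
Ann.\ Physics~\textbf{121} (1979), 227--284

\bibitem{Don}
S.~K.~Donaldson, \emph{Infinite determinants, stable bundles and curvature},
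Duke Math.~J.~\textbf{54} (1987), 231--247

\bibitem{Fay}
J.~Fay, \emph{Theta functions on Riemann surfaces},
Lecture Notes in Mathematics~\textbf{352}, Springer, 1973

\bibitem{FLPP}
D.~Ferus, K.~Leschke, F.~Pedit, U.~Pinkall,
\emph{Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue
estimates and energy estimates of harmonic 2-tori},
Invent.\ Math.~\textbf{146} (2001), 507--593

\bibitem{FL}
E.~Fu, C.-S.~Lin,
\emph{Classification of spherical metrics on tori with four singularities, I:
half periods}, \texttt{arXiv:2607.19073}

\bibitem{KMP}
M.~Karpukhin, A.~M\'etras, I.~Polterovich,
\emph{Dirac eigenvalue optimisation and harmonic maps to complex projective
spaces}, \texttt{arXiv:2308.07875}

\bibitem{Lieb}
E.~H.~Lieb, \emph{Flux phase of the half-filled band},
Phys.\ Rev.\ Lett.~\textbf{73} (1994), 2158--2161

\bibitem{LW1}
C.-S.~Lin, C.-L.~Wang,
\emph{Elliptic functions, Green functions and the mean field equations on tori},
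Ann.\ of Math.~\textbf{172} (2010), 911--954

\bibitem{LW2}
C.-S.~Lin, C.-L.~Wang,
\emph{On the minimality of extra critical points of Green functions on flat
tori}, Int.\ Math.\ Res.\ Not.\ (2017), 5591--5608

\bibitem{Lott}
J.~Lott, \emph{Eigenvalue bounds for the Dirac operator},
Pacific J.\ Math.~\textbf{125} (1986), 117--126

\bibitem{Mar}
P.~Martynyuk,
\emph{Conformally critical metrics and optimal bounds for Dirac eigenvalues on
spin surfaces}, \texttt{arXiv:2604.14840}

\bibitem{NS}
M.~S.~Narasimhan, C.~S.~Seshadri,
\emph{Stable and unitary vector bundles on a compact Riemann surface},
Ann.\ of Math.~\textbf{82} (1965), 540--567

\bibitem{Q}
D.~Quillen,
\emph{Determinants of Cauchy--Riemann operators over a Riemann surface},
Funct.\ Anal.\ Appl.~\textbf{19} (1985), 31--34

\bibitem{RS}
D.~B.~Ray, I.~M.~Singer, \emph{Analytic torsion for complex manifolds},
Ann.\ of Math.~\textbf{98} (1973), 154--177

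\bibitem{SX}
Y.~Sire, T.~Xu,
\emph{On the B\"ar--Hijazi--Lott invariant for the Dirac operator and a
spinorial proof of the Yamabe problem}, \texttt{arXiv:2112.03640}

\bibitem{WX}
J.~Wei, T.~Xu,
\emph{Noncompactness and a sharp dimension threshold for the spinorial Yamabe
equation}, \texttt{arXiv:2611.38828}

\end{thebibliography}
\end{document}
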